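# Next-to-leading logarithmic QED corrections to $e^+e^-\to ZH$ with arbitrarily polarized beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the one-loop description of polarized $e^+e^-\to ZH$ to next-to-leading logarithmic (NLL) accuracy, which includes all terms $\alpha^nL^n$ and $\alpha^nL^{n-1}$, where $L$ is the logarithm of the electron mass. Both beams may have longitudinal and transverse polarization. The result is differential in the $Z$ and $H$ momenta and in the $Z$ spin. The hard-radiation kernels of the angular distribution are integrated in closed form. For equal beam helicities we give the $\alpha^2L$ term explicitly. For the left-right asymmetry we obtain the complete $O(\alpha^2)$ photonic correction.

## 1. Introduction

Future $e^+e^-$ colliders aim to measure Higgsstrahlung at the per-mille level. Linear machines will have longitudinally polarized beams, and beams in storage rings can acquire transverse polarization. Initial-state radiation changes the spins of the annihilating particles as well as their energies, so both effects must be computed to the same accuracy.

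In this paper we consider
$$e^-(p_1)+e^+(p_2)\to Z+H+X \tag{1}$$
for arbitrary beam spins. The system $X$ consists of unobserved photons and $e^+e^-$ pairs.

The one-loop electroweak corrections for longitudinal polarization, including hard bremsstrahlung, were given by Bondarenko et al. [1], following [2]. Leading logarithms (LL) through $\alpha^4L^4$, resolved in helicity, were added in [3]. That paper is the closest earlier work, and it lists the NLL terms among the corrections still needed.

For unpolarized beams, the radiator is known at $O(\alpha^2)$ and at NLL [4], and the structure functions at NLL [5] and at two loops [6]. Polarized structure functions have been used at LL [7]. The one-loop helicity flip [8] and the one-loop polarized photon density [9] are also known. Matched showers [10] and amplitude-level exponentiation [11] give exclusive predictions, but do not sum the NLL series. Two-loop electroweak and mixed QCD–electroweak corrections [12] are complementary to the terms studied here.

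To our knowledge the following results are new:

1. The NLL cross section for arbitrary beam spins, including the $e\gamma$ channels. It is given for general observables by (2), (14), (17) and (19), and for the angular distribution by (20)–(24).
2. The $\alpha^2L$ term of the equal-helicity cross section, (28) and (30).
3. The complete $O(\alpha^2)$ photonic correction to $A_{LR}$, (33), and an all-order relation among the photonic radiators, (32).

We rely on collinear factorization [4, 5, 13] and on the published two-loop splitting functions [14–16]. The calculation is analytic, and the few numbers quoted were evaluated by hand.

Section 2 derives the differential cross section. Section 3 gives explicit results and compares them with the literature. Section 4 concludes.

## 2. Differential cross section

Let $P_1,P_2$ be the longitudinal polarizations, positive for right-handed particles. Let $P_1^T,P_2^T$ be the transverse ones, with azimuths $\phi_1,\phi_2$ about the electron direction. We write
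$$q=p_Z+p_H,\quad s'=q^2,\quad L=\ln\frac{s'}{m_e^2},\quad a=\frac{\alpha}{2\pi},\quad \Phi=\phi_1+\phi_2 .$$
The $Z$ and $H$ are on shell, the electron Yukawa coupling is neglected, and only electrons and photons take part in the QED evolution.

Let $O$ be an observable that depends on the $Z$ and $H$ momenta and on the $Z$ spin. We assume that it does not resolve transverse momenta of order $m_e$. Up to powers of $m_e$, factorization gives
$$\sigma[O]=\int dx_1dx_2\Big\{\sum_{i,j}f^1_i(x_1)f^2_j(x_2)\,\hat\sigma_{ij}[O]+P_1^TP_2^T\,\delta e(x_1)\,\delta e(x_2)\,\hat\sigma_T[O]\Big\}. \tag{2}$$
Here $i,j$ run over $e^-,e^+,\gamma$ with definite helicities, and $\delta e$ is the transversity density of the electron. The massless hard process conserves chirality, so no term contains a single transverse spin. The transversity density of positrons in an electron is $O(\alpha^2L)$. It enters squared, which is beyond NLL, and we have dropped it.

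Denote by $e_\pm,\bar e_\pm,\gamma_\pm$ the densities of electrons, positrons and photons in a fully polarized electron. The sign $+$ ($-$) means that the helicity is equal (opposite) to that of the beam. In a beam with polarization $P$, a parton of type $f$ and helicity $h=\pm1$ has the density
$$\tfrac12(1+hP)f_++\tfrac12(1-hP)f_- . \tag{3}$$
For the positron beam, $e$ and $\bar e$ are interchanged.

NLL accuracy requires the hard cross sections and the boundary values of the densities at $O(\alpha)$, and the evolution kernels at two loops. At this order only the $e^+e^-$ and $e^\pm\gamma$ channels contribute. We use the helicity-conserving $\overline{\rm MS}$ scheme of [15] and set $\mu^2=s'$.

### 2.1 Born level and virtual parts

We work in the rest frame of $q$. For a unit vector $n$ in the $xz$ plane define
$$\varepsilon_\pm(n)=\mp(\hat y\times n\pm i\hat y)/\sqrt2,\qquad \varepsilon_0(n)=n.$$
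The current of $e^-_he^+_{-h}$ is $\sqrt{2s'}\,g_h\,\varepsilon_h(\hat z)$, with $g_+=g_R=s_W^2$ and $g_-=g_L=s_W^2-\frac12$.

Let $\mathcal M(\varepsilon)$ be the amplitude for a virtual $Z$ of polarization $\varepsilon$ to produce $ZH$, and put $\mathcal M_m=\mathcal M(\varepsilon_m(\hat z))$. We normalize it so that the Born cross section for helicity $h$ is $d\sigma_h=g_h^2|\mathcal M_h|^2d\Omega$. The element of the beam density matrix between $h=+$ and $h=-$ is $\frac14P_1^TP_2^Te^{-i\Phi}$. Hence
$$\frac{d\sigma^{\rm Born}}{d\Omega}=\frac14\sum_h(1+hP_1)(1-hP_2)\,g_h^2|\mathcal M_h|^2+\frac12P_1^TP_2^T\,g_Lg_R\,{\rm Re}\big(e^{-i\Phi}\mathcal M_+\mathcal M_-^*\big). \tag{4}$$
The sum over the spin of the final $Z$ gives
$$\sum\mathcal M(\varepsilon)\mathcal M(\varepsilon')^*\propto\varepsilon\cdot\varepsilon'^*+(\varepsilon\cdot\vec p_Z)(\varepsilon'^*\cdot\vec p_Z)/M_Z^2 . \tag{5}$$

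The only QED loop correction at this order is the photonic correction to the $Zee$ vertex, including the external legs. Let $\mathcal W_h$ be the rest of the one-loop helicity amplitude of [1, 2], taken in the $G_\mu$ scheme so that it has no light-fermion mass logarithms. It enters the Born-level hard cross section through $g_h\mathcal M_h\to g_h\mathcal M_h+\mathcal W_h$, kept to first order in $\mathcal W_h$. This replacement is understood in (2) and (20).

### 2.2 Helicity amplitudes for hard bremsstrahlung

In this subsection $p_1,p_2$ are massless parton momenta, $\hat s=2p_1\cdot p_2$ and $z=s'/\hat s$. For a photon of momentum $k$ and azimuth $\phi$ put
$$t_1=2p_1\cdot k=\hat s(1-z)y,\qquad t_2=2p_2\cdot k=\hat s(1-z)(1-y),\qquad \xi_i=\frac{2p_i\cdot q}{\hat s}=1-\frac{t_i}{\hat s}.$$
In the rest frame of $q$, let $n_1$ point along $\vec p_1$ and $n_2$ along $-\vec p_2$. The Collins–Soper axis $\hat z$ [17] bisects them, and the transverse axes are carried from the laboratory by boosts. The energies in this frame are $\xi_i\hat s/(2\sqrt{s'})$. Evaluating $2p_1\cdot p_2$ there gives
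$$c\equiv n_i\cdot\hat z=\sqrt{\frac{z}{\xi_1\xi_2}},\qquad \xi_1\xi_2=z+(1-z)^2v,\qquad v=y(1-y). \tag{6}$$

For photon helicity $\lambda$ and $\phi=0$ the current is
$$J_{h\lambda}=\eta_\lambda\,\frac{2e\,g_h\,\hat s\,\xi_i}{\sqrt{t_1t_2}}\;\varepsilon_h(n_i),\qquad i=1\ \ (\lambda=h),\quad i=2\ \ (\lambda=-h), \tag{7}$$
where the phase $\eta_\lambda$ does not depend on $h$. This is the amplitude form of Kleiss's decomposition into two Born terms [18]. We derive it because transverse polarization requires the relative phase.

Take $h=\lambda=+$, with $u(p_1)=|1\rangle$ and $\bar v(p_2)=[2|$. Choose $p_1$ as the reference vector of the photon, so that its slashed polarization is $\sqrt2\,(|1\rangle[k|+|k]\langle1|)/\langle1k\rangle$. This annihilates $|1\rangle$, and only emission from the positron remains:
$$J^\mu=\pm\sqrt2\,e\,g_+\frac{[2k]}{\langle1k\rangle\,t_2}\,q_\nu\langle1|\gamma^\nu\gamma^\mu|1\rangle . \tag{8}$$
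The vector $q_\nu\langle1|\gamma^\nu\gamma^\mu|1\rangle$ is null, is orthogonal to $q$ and $p_1$, and has norm $2\sqrt2\,p_1\cdot q$. It is therefore this number times $\varepsilon_+(n_1)$, up to a phase. The case $\lambda=-$ follows in the same way with reference vector $p_2$, and $h=-$ follows by reflection.

For momenta in the $xz$ plane all spinors can be chosen real. The phase in (7) is then constant over the connected phase space. In the soft limit it is the phase of the eikonal factor, which is independent of $h$. This proves (7). For $\phi\ne0$ the current is rotated about $\hat z$ and multiplied by $e^{ih\phi}$.

The photon phase space is $\hat s(1-z)\,dz\,dy\,d\phi/(32\pi^3)$, and the flux factor is $1/(2\hat s)$. The real-emission cross section is thus
$$a\int dz\,dy\;\frac{W(z,y)}{(1-z)\,y(1-y)} . \tag{9}$$
Define $Y(\varepsilon,\varepsilon')=\int d\Omega\sum O\,\mathcal M(\varepsilon)\mathcal M(\varepsilon')^*$, with both vectors rotated by $\phi$, and $Y(\varepsilon)=Y(\varepsilon,\varepsilon)$. With $\langle\cdot\rangle$ denoting the average over $\phi$, the helicity and transverse parts of $W$ are
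$$W_h=g_h^2\,\big\langle\xi_1^2\,Y(\varepsilon_h(n_1))+\xi_2^2\,Y(\varepsilon_h(n_2))\big\rangle, \tag{10}$$
$$W_T=\tfrac12g_Lg_R\,\xi_1\xi_2\,{\rm Re}\,\Big\langle e^{i(2\phi-\Phi)}\big[Y(\varepsilon_+(n_1),\varepsilon_-(n_2))+Y(\varepsilon_+(n_2),\varepsilon_-(n_1))\big]\Big\rangle . \tag{11}$$

Crossing (8) gives the channel $e^-_h(p_1)\,\gamma_\lambda(k)\to e^-(p')\,Z^*$. Put $2k\cdot p'=\hat s(1-z)y$. Then $2p_1\cdot q=\hat s\xi_2$, $2k\cdot q=\hat s\xi_1$ and $2p'\cdot q=\hat s(1-z)$, and $c$ is again given by (6). The cross section is $a\int dz\,dy\,V_\pm/y$, with
$$V_+=g_h^2\xi_2^2\,\langle Y(\varepsilon_h(n_1))\rangle\quad(\lambda=-h),\qquad V_-=g_h^2(1-z)^2\langle Y(\varepsilon_h(n'))\rangle\quad(\lambda=h). \tag{12}$$
Here $n'$ points along $-\vec p\,'$, and momentum conservation gives $n'\cdot\hat z=(1-2y)c$. The $e^+\gamma$ channel follows by CP.

### 2.3 Polarized structure functions

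Consider a collinear splitting of a massive electron with transverse momentum $k_T$. In $4-2\epsilon$ dimensions its probability is proportional to
$$a\,dk_T^2\,k_T^{-2\epsilon}\;\frac{(\mathcal P+\epsilon\mathcal P^\epsilon)\,k_T^2+M\Delta}{(k_T^2+\Delta)^2}.$$
Table 1 lists the coefficients. The mass terms $M$ are the helicity flip of [8]. The $O(\epsilon)$ terms are those of [15, 16] and fix the scheme.

**Table 1.** Splitting coefficients. The observed parton carries the fraction $x$.

| Splitting | $\mathcal P$ | $\mathcal P^\epsilon$ | $M$ | $\Delta/m_e^2$ |
|---|---|---|---|---|
| $e\to e_+$ | $(1+x^2)/(1-x)$ | $-(1-x)$ | $0$ | $(1-x)^2$ |
| $e\to e_-$ | $0$ | $0$ | $1-x$ | $(1-x)^2$ |
| transversity | $2x/(1-x)$ | $0$ | $0$ | $(1-x)^2$ |
| $e\to\gamma_+$ | $q_+=1/x$ | $1-3x/2$ | $x$ | $x^2$ |
| $e\to\gamma_-$ | $q_-=(1-x)^2/x$ | $x/2-1$ | $0$ | $x^2$ |
| $\gamma\to e_+$ | $p_+=x^2$ | $-(1-x^2)$ | not needed | not needed |
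| $\gamma\to e_-$ | $p_-=(1-x)^2$ | $(1-x)^2$ | not needed | not needed |

The integral of the $k_T^2$ term is $\Gamma(2-\epsilon)\Gamma(\epsilon)\Delta^{-\epsilon}$. After $\overline{\rm MS}$ subtraction the density is
$$a\left[\mathcal P\Big(\ln\frac{\mu^2}{\Delta}-1\Big)+\mathcal P^\epsilon+M\right]. \tag{13}$$
The virtual term at $x=1$ is spin independent and is fixed by fermion number conservation. Put
$$u=1-x,\qquad d=-\Big[\frac{1+x^2}{1-x}\big(1+2\ln(1-x)\big)\Big]_+ .$$
The boundary values at $\mu=m_e$ are then
$$\begin{aligned}
e_+&=\delta(1-x)+a(d-u), & e_-&=au,\qquad \bar e_\pm=0,\\
\delta e&=\delta(1-x)+a\,\delta d, & \delta d&=d+u\,\big(1+2\ln(1-x)\big),\\
\gamma_\pm&=a\,d_\pm, & d_\pm&=-2q_\pm\ln x-\tfrac12(q_++q_-).
\end{aligned} \tag{14}$$
The sums over helicities agree with [5], and $d_+-d_-$ agrees with [9].

The helicity sums evolve with the kernels of [14], the helicity differences with those of [15], and $\delta e$ with that of [16]. In each case one sets $C_F=T_f=1$ and $C_A=0$. The coupling obeys $da/d\ln\mu^2=\frac23a^2+a^3$.

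We need two of these kernels explicitly. The transversity kernel is $a\,\delta P+a^2\delta P^{(1)}$, with
$$\begin{aligned}
\delta P&=\frac{2x}{(1-x)_+}+\frac32\delta(1-x),\\
\delta P^{(1)}&=1-x-\Big[\Big(\frac{13}6+2\ln(1-x)\Big)\ln x+\frac{10}9\Big]\frac{2x}{(1-x)_+}+\Big(\frac5{24}-\frac{13\pi^2}{18}+6\zeta_3\Big)\delta(1-x).
\end{aligned} \tag{15}$$
The two-loop kernel $a^2P_f$ for $e_+\to e_-$ is half the difference of the unpolarized and polarized pure-singlet kernels:
$$P_f=\Big(1+x+\frac43x^2\Big)\ln x+\frac{(1-x)(20-7x+56x^2)}{18x}. \tag{16}$$

### 2.4 Hard cross sections

In the region $y<y_0\ll1$ the massless splitting has $k_T^2<\hat s(1-z)^2y_0$. After $\overline{\rm MS}$ subtraction this region contributes
$$a\big[\mathcal P\,(\ell+\ln y_0)-\mathcal P^\epsilon\big],\qquad \ell=\ln\frac{(1-z)^2}{z},$$
times the Born cross section. The remaining region is four-dimensional and cancels $\ln y_0$. The region $y\to1$ is treated in the same way.

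Let $B_i$ be the Born term with the momentum of parton $i$ multiplied by $z$. The $O(a)$ coefficient of the annihilation cross section is
$$\int dz\left\{\frac{C^{\rm col}}2(B_1+B_2)+\frac1{1-z}\int_0^1dy\Big[\frac{W(z,y)-W(z,0)}y+\frac{W(z,y)-W(z,1)}{1-y}\Big]\right\}. \tag{17}$$
Here $C^{\rm col}=C+2(1-z)$ for $W_h$ and $C^{\rm col}=C-2(1-z)\ell$ for $W_T$, with
$$C=4(1+z^2)\Big[\frac{\ln(1-z)}{1-z}\Big]_+-\frac{2(1+z^2)\ln z}{1-z}+\Big(\frac{2\pi^2}3-8\Big)\delta(1-z). \tag{18}$$
The $y$ integral has no soft singularity, because $W(1,y)$ does not depend on $y$. The endpoint term in (18) is therefore the spin-independent soft and virtual constant of the Drell–Yan process [19].

For the photon channels the $O(a)$ coefficient is
$$\int dz\left\{c_\pm^{\rm col}B_2+\int_0^1dy\,\frac{V_\pm(z,y)-V_\pm(z,0)}y\right\},\qquad
\begin{aligned}c_+^{\rm col}&=z^2\ell+1-z^2,\\ c_-^{\rm col}&=(1-z)^2(\ell-1).\end{aligned} \tag{19}$$
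Equations (2), (14), (17) and (19), together with the evolution, give the NLL cross section for any $O$.

### 2.5 Integration over the radiation

Now let $O$ depend only on $s'$, on the Collins–Soper angles $\Omega$ of the $Z$, and on its spin. These variables are unchanged by boosts along the beam. Equation (2) then becomes a Mellin convolution in $z=s'/s$.

The component $m$ of the current (7) depends on the azimuth as $e^{i(h-m)\phi}$. The average over $\phi$ therefore keeps only $m=m'$ in (10) and (12), and only $(m,m')=(1,-1)$ in (11). A vector $\varepsilon_h(n)$ with $n\cdot\hat z=c$ has $m=h,0,-h$ with the weights $\frac14(1+c)^2$, $\frac12(1-c^2)$ and $\frac14(1-c)^2$. We obtain
$$\frac{d\sigma}{dz\,d\Omega}=\sum_{h=\pm1}\sum_{k=0,\pm1}g_h^2\Big[\Lambda^k_h(1,2)|\mathcal M_{kh}|^2+\Lambda^k_h(2,1)|\mathcal M_{-kh}|^2\Big]+\frac12P_1^TP_2^T\,g_Lg_R\,T\,{\rm Re}\big(e^{-i\Phi}\mathcal M_+\mathcal M_-^*\big). \tag{20}$$

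Let $E^i_h,\bar E^i_h,\Gamma^i_h$ be the densities (3) of electrons, positrons and photons in beam $i$. In terms of Mellin moments, taken at fixed $s'$,
$$\begin{aligned}
\Lambda_h^k(i,j)={}&E^i_h\bar E^j_{-h}\,(\delta_{k1}+aC^k)+aE^i_h\big(\Gamma^j_{-h}c_+^k+\Gamma^j_hc_-^k\big)+a\bar E^j_{-h}\big(\Gamma^i_hc_+^k+\Gamma^i_{-h}c_-^k\big),\\
T={}&(\delta e)^2\,(1+a\,\delta C).
\end{aligned} \tag{21}$$

For each kernel $F=C,c_+,c_-$ we compute three quantities:

- the total $F$;
- the component $F^0$, with weight $\frac12(1-c^2)$;
- the integral $F^A$, with weight $c-1$.

For $c_-$ one uses $(1-2y)c$ in place of $c$. The other two components are
$$F^{\pm1}=\tfrac12\big[F-F^0\pm(F+F^A)\big].$$

Put $\tau=(1-z)/(2\sqrt z)$, $\vartheta=\arctan(\tau)/\tau$ and $\rho=\ln(1+\tau^2)$. Then $c^{-2}=1+4\tau^2v$, and the integrals needed are
$$\int_0^1c\,dy=\vartheta,\quad\int_0^1\frac{c^{-1}-1}v\,dy=4\tau^2\vartheta-2\rho,\quad\int_0^1\frac{c-1}v\,dy=-2\rho,\quad\int_0^1\frac{dy}{\xi_i}=-\frac{\ln z}{1-z}. \tag{22}$$
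The second follows from the first by differentiation with respect to $\tau^2$. The third then follows from $c^{-1}-c=4\tau^2vc$. We also use the identities
$$\xi_1+\xi_2=1+z,\qquad \xi_1^2+\xi_2^2=1+z^2-2(1-z)^2v,$$
$$1-c^2=\frac{(1-z)^2v}{\xi_1\xi_2},\qquad 1-(1-2y)^2c^2=\frac{(1+z)^2v}{\xi_1\xi_2}.$$
The results are in Table 2.

**Table 2.** Integrated hard kernels.

| | $F$ | $F^0$ | $F^A$ |
|---|---|---|---|
| $C$ | Eq. (18) | $-(1+z)\ln z-(1-z)$ | $-\frac{2(1+z^2)}{1-z}\rho+2(1-z)(1-\vartheta)$ |
| $c_+$ | $z^2\ell+\frac12(1-z)(3+5z)$ | $\frac12(1+z)(1-z+z\ln z)-\frac14(1-z)^2$ | $-z^2\rho-\frac12(1-z)(1+3z)(1-\vartheta)$ |
| $c_-$ | $(1-z)^2(\ell-1)$ | $-\frac12(1-z^2)\ln z$ | $-(1-z)^2(\rho+2\vartheta)$ |

In the transverse term the weight is $\frac12\xi_1\xi_2(1+c)^2=\frac12z(1+c^{-1})^2$. Equations (17) and (22) give
$$\delta C=C-2(1-z)\ell+(1-z)\Big(\frac12+\vartheta\Big)-\frac{2z\rho}{1-z}. \tag{23}$$

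The evolution of $\delta e$ involves no mixing. From here on let $a_0=\alpha(0)/2\pi$, and in the next equation let $a$ be the running coupling at $\mu^2=s'$. To NLL accuracy,
$$\int a\,d\ln\mu^2=\tfrac32\ln(a/a_0)-\tfrac94(a-a_0),\qquad \int a^2d\ln\mu^2=\tfrac32(a-a_0).$$
The moments of the transverse radiator are therefore
$$T=\Big(\frac a{a_0}\Big)^{3\,\delta P}\Big[1+(a-a_0)\Big(3\,\delta P^{(1)}-\frac92\,\delta P\Big)+2a_0\,\delta d+a\,\delta C\Big]. \tag{24}$$

## 3. Results and comparison

In this section fixed-order expansions are in $a=a_0$, and the weak term $\mathcal W_h$ is not displayed. We write $\sigma_0(s')$ for the unpolarized Born cross section, and
$$A=\frac{g_L^2-g_R^2}{g_L^2+g_R^2},\qquad A_T=\frac{2g_Lg_R}{g_L^2+g_R^2}.$$

### • Energy dependence

Integration of (20) over $\Omega$ and summation over the $Z$ spin give
$$\sigma=\int dz\,\sigma_0(zs)\Big[(N+2S+D)-A(P_1-P_2)(N-D)-P_1P_2(N-2S+D)\Big]. \tag{25}$$
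In moments, with $\mathcal C=1+aC$ and $G_\pm=a(\gamma_+c_\pm+\gamma_-c_\mp)$,
$$\begin{aligned}
N&=(e_+^2+\bar e_-^2)\,\mathcal C+2(e_+G_++\bar e_-G_-),\\
S&=(e_+e_-+\bar e_+\bar e_-)\,\mathcal C+(e_++\bar e_+)G_-+(e_-+\bar e_-)G_+,\\
D&=(e_-^2+\bar e_+^2)\,\mathcal C+2(e_-G_-+\bar e_+G_+).
\end{aligned} \tag{26}$$
For opposite beam helicities, $N$ multiplies the Born chiral coupling and $D$ multiplies the other one. The equal-helicity cross sections are $\sigma_{LL}=\sigma_{RR}=4\int dz\,S\,\sigma_0(zs)$.

The sum $N+2S+D$ is the known unpolarized radiator [4]. The radiator $D$ has no logarithm at second order. The spin dependence through $\alpha^2L$ is thus carried by $S$.

Let $P=[(1+x^2)/(1-x)]_+$ and $(f\otimes g)(z)=\int_z^1f(x)g(z/x)\,dx/x$. Iterating the evolution from (14) gives $e_+=\delta(1-x)+aLP+\dots$, $\gamma_\pm=aLq_\pm+\dots$, and
$$e_-=au+a^2\Big[\frac{L^2}2(p_+\otimes q_-+p_-\otimes q_+)+L\,(P\otimes u+P_f+p_+\otimes d_-+p_-\otimes d_+)\Big]+\dots \tag{27}$$
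Direct integration gives
$$p_\pm\otimes q_\mp=\frac{(1-z)^3}{3z},\qquad P\otimes u=(1-z)\Big[2\ln(1-z)-\ln z-\frac12\Big].$$
Up to terms $a^2L^0$ and $O(a^3)$, we find
$$\boxed{S=a(1-z)+a^2L^2\frac{(1-z)^3}{3z}+a^2L\Big[(1-z)\Big(2\ln\frac{(1-z)^2}z-1\Big)+K(z)\Big]} \tag{28}$$
where
$$K=P_f+p_+\otimes d_-+p_-\otimes d_++q_+\otimes c_-+q_-\otimes c_+ . \tag{29}$$

To evaluate $K$, put $w=(1-x)^2+(x-z)^2$. The logarithms in $d_\pm$ and $c_\pm$ combine into
$$\frac1z\int_z^1w\ln\frac{x(1-x)^2}{z^2}\,dx=\frac{(1-z)^3}z\Big[\frac43\ln\frac{1-z}z-\frac{13}9\Big]-\Big(1-z+\frac23z^2\Big)\ln z-\frac{(1-z)(13-14z+13z^2)}{18z}.$$
The rational parts of $d_\pm$ contribute
$$-(1+z)\ln z-\frac{(1-z)(4+7z+4z^2)}{6z},$$
and the rational parts of $c_\pm$ contribute
$$(3-z)\ln z+\frac{2(1-z)}z-\frac{7(1-z)^3}{6z}.$$
Adding (16) gives
$$\boxed{K(z)=\frac{4(1-z)^3}{3z}\ln\frac{1-z}z+\Big(2+\frac23z^2\Big)\ln z-\frac{8(1-z)(1-5z+z^2)}{9z}} \tag{30}$$

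We checked these results in three ways.

*Lower orders.* The $L^2$ term of (28) agrees with Eq. (36) of [3]. The first-order term can be compared with the hard cross sections at 500 GeV in Table 2 of [1], which are 38.95, 45.92, 22.10 and 69.74 fb. Solving their bilinear dependence on $P_1,P_2$ gives $\sigma_{LL}=0.22(2)$ fb. Simpson's rule applied to $4a\int(1-z)\sigma_0(zs)\,dz$, with the same Born normalization, gives 0.22 fb.

*Endpoint.* The separate terms of (29) vanish only linearly as $z\to1$, which is an artifact of the scheme. In the sum the first two powers cancel, leaving $K\simeq(1-z)^3\big[\frac43\ln(1-z)-\frac{16}9\big]$.

*A calculation without $\overline{\rm MS}$ kernels.* The pair term can also be computed from the exchange of a photon of virtuality $Q^2$, with $m_e^2\ll Q^2\ll s'$. Three ingredients enter:

- The transverse photon flux up to $Q^2$ is $q_\pm\big[\ln\frac{Q^2(1-x)}{m_e^2x^2}-1\big]$, with an extra term $x$ for the upper sign.
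- The conversion of such a photon gives $p_\pm\big[\ln\frac{s'(1-x)}{Q^2x^2}-1\big]$, with an extra term $b=\frac12(1-x)(1+3x)$ for the upper sign.
- Longitudinal photons have the flux $2(1-x)/x$ per unit of $\ln Q^2$, and give $2x(1-x)$ for each fermion helicity.

The coefficient of $L$ is then
$$K=\frac1z\int_z^1w\Big[\ln\frac{(1-x)(x-z)}{xz^2}-2\Big]dx+x\otimes p_-+q_-\otimes b+\frac{2(1-z)^3}{3z}. \tag{31}$$
Here $x\otimes p_-=1-z^2+2z\ln z$ and $q_-\otimes b=(1-z)\ln z+(1-z)^2(1+z)/(2z)$. Evaluating (31) reproduces (30) exactly.

Table 3 shows the size of the correction at $\sqrt{s'}=250$ GeV, near the maximum of $\sigma_0$. The two entries in each cell use $\ln(s'/m_e^2)$ and $\ln(s/m_e^2)$ as the large logarithm. In the second case $2(1-z)^3\ln z/(3z)$ is added to $K$.

**Table 3.** Ratio of the second-order to the first-order term of $S$.

| $\sqrt s$, GeV | $z$ | LL | NLL |
|---|---|---|---|
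| 500 | 1/4 | 0.60, 0.66 | 0.62, 0.62 |
| 1000 | 1/16 | 3.74, 4.57 | 4.93, 5.02 |

At 1 TeV the second-order term is five times the one-loop term at this $z$. The new term reduces the dependence on the choice of logarithm from about 20% to about 2%.

### • Left-right asymmetry

Consider the photonic corrections, that is, the diagrams whose only fermion line joins the two beams and carries the $Z$ vertex. Only the densities $e_\pm$ occur in this class. The massless hard process conserves helicity, and by parity its inclusive kernel $\mathcal C$ is the same for both helicities. To all orders, therefore,
$$N=e_+^2\,\mathcal C,\qquad S=e_+e_-\,\mathcal C,\qquad D=e_-^2\,\mathcal C .$$

The ratio $S/N=e_-/e_+$ is physical, so it does not depend on $\mu$. The densities depend on $m_e$ only through $\mu/m_e$, and the coupling does not run in this class. Hence the ratio contains no mass logarithm at any order.

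Let $R$ be the unpolarized photonic radiator, and put $r=e_-/(e_++e_-)$. For the $n$-th moment,
$$N=(1-r)^2R,\qquad S=r(1-r)R,\qquad D=r^2R,\qquad r=\frac a{n(n+1)}+O(a^2), \tag{32}$$
with $r$ independent of $L$. In particular $S^2=ND$ to all orders. The relation also fixes every term $\alpha^2(\alpha L)^j$ of $D$.

Next let $O$ be summed over the $Z$ spin and invariant under reflection in a plane containing the beam. The laboratory distribution in $\cos\vartheta_Z$ studied in [1] is an example. The reflection exchanges $LR$ with $RL$ and $g_L$ with $g_R$. It follows that
$$\sigma_{LR}=g_L^2X_N+g_R^2X_D,\qquad \sigma_{RL}=g_R^2X_N+g_L^2X_D,$$
where $X_N$ contains $e_+(x_1)e_+(x_2)$ and $X_D$ contains $e_-(x_1)e_-(x_2)$. Thus $A_{LR}=A\,(X_N-X_D)/(X_N+X_D)$.

Since $e_-=a(1-x)+O(a^2)$, the quantity $X_D$ starts at second order, where only Born kernels are needed. This gives
$$\boxed{A_{LR}[O]=A\left[1-2a^2\int dx_1dx_2\,(1-x_1)(1-x_2)\,\frac{\sigma_0[O](x_1p_1,x_2p_2)}{\sigma_0[O](p_1,p_2)}+O(\alpha^3)\right]} \tag{33}$$
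This is the complete second-order photonic correction, including its non-logarithmic part. All two-loop densities and hard kernels cancel in the ratio.

For the total cross section the double integral reduces to $\int dz\,D^{(2)}(z)\,\sigma_0(zs)/\sigma_0(s)$, with
$$D^{(2)}=u\otimes u=-(1+z)\ln z-2(1-z). \tag{34}$$
This function is positive and has integral $\frac14$. The relative shift is therefore at most $\frac12a^2\max\sigma_0/\sigma_0(s)$, which is below $2\times10^{-5}$ between 250 GeV and 1 TeV.

Equation (33) has no $O(\alpha)$ term. The departure of $A_{LR}(\cos\vartheta_Z)$ from a constant found in [1] thus originates in the weak form factors. Pair emission is not covered by (33). Its LL and NLL contributions follow from (21) and (26), and in $D$ they begin with $2a^3L^2\,u\otimes[(1-x)^3/(3x)]$.

### • Angular dependence

Sum (20) over the $Z$ spin using (5), and put $\beta=\vec p_Z^{\,2}/M_Z^2$ in the $ZH$ rest frame. In terms of the Collins–Soper angles $\theta,\phi_Z$,
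$$\frac{d\sigma}{dz\,d\Omega}=\frac{\sigma_0(zs)}{4\pi(1+\beta/3)}\Big\{\mathcal R\Big(1+\frac\beta2\sin^2\theta\Big)+\frac\beta2\mathcal R^0(3\cos^2\theta-1)-\frac\beta2A_TP_1^TP_2^T\,T\sin^2\theta\cos(2\phi_Z-\Phi)\Big\}. \tag{35}$$
Here $\mathcal R$ is the square bracket in (25). The function $\mathcal R^0$ is the same bracket with $\mathcal C\to aC^0$ and $c_\pm\to c_\pm^0$, and $T$ is given by (24).

To test the transverse kernel (11), replace $ZH$ by a massless lepton pair and project on twice the laboratory azimuth of one lepton. Let $\hat r$ be its direction in the Collins–Soper frame, at $\phi=0$. Put $\kappa=\sqrt{1-c^2}$ and $\zeta=\hat r_x+\kappa+ic\,\hat r_y$. The laboratory azimuth is the argument of $\zeta$.

Contracting the two currents with $\delta^{ij}-\hat r^i\hat r^j$ gives $\frac12[\zeta(\zeta-2\kappa)+2\kappa^2]$. We multiply this by $\bar\zeta/\zeta$ and average over $\hat r$, using $\langle\bar\zeta/\zeta\rangle=1+(c^2/\kappa^2)\ln c^2$. The result is the Born value times $1+\kappa^2+3c^2\ln c^2$. The $y$ integral in (17) becomes
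$$\frac{2z}{1-z}\int_0^1\frac{dy}v\Big[8\tau^2v-3\ln(1+4\tau^2v)\Big]=4(1-z)-\frac{6z\ln^2z}{1-z}.$$
Together with $C^{\rm col}$, this is exactly the $\overline{\rm MS}$ Drell–Yan coefficient in Eq. (45) of [16]. The agreement checks both the phases in (7) and the consistency of our scheme with (15).

## 4. Conclusion

We have derived the cross section of $e^+e^-\to ZH$ at NLL accuracy in the electron mass logarithm, for arbitrary polarization of both beams. It contains the one-loop result of [1] at leading power in $m_e$, extends the helicity-resolved LL treatment of [3] by one logarithm at every order, and includes transverse polarization.

The longitudinal spin dependence of the total cross section through $\alpha^2L$ is given by the single function (28). Photon emission leaves $A_{LR}$ unchanged at first order, and its complete second-order effect is (33).

We have not computed the non-logarithmic $O(\alpha^2)$ terms of $S$ and $T$, or the emission of heavier pairs. A prediction for a specific experiment also needs the two-loop weak corrections and a numerical solution of the singlet evolution.

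## References

[1] S. Bondarenko, Ya. Dydyshka, L. Kalinovskaya, L. Rumyantsev, R. Sadykov, V. Yermolchyk, Phys. Rev. D 100 (2019) 073002, arXiv:1812.10965.

[2] J. Fleischer, F. Jegerlehner, Nucl. Phys. B 216 (1983) 469; B. Kniehl, Z. Phys. C 55 (1992) 605; A. Denner, J. Küblbeck, R. Mertig, M. Böhm, Z. Phys. C 56 (1992) 261.

[3] A. Arbuzov, S. Bondarenko, L. Kalinovskaya, R. Sadykov, V. Yermolchyk, arXiv:2105.11708.

[4] F. Berends, W. van Neerven, G. Burgers, Nucl. Phys. B 297 (1988) 429; J. Blümlein, A. De Freitas, C. Raab, K. Schönwald, arXiv:2003.14289; J. Ablinger, J. Blümlein, A. De Freitas, K. Schönwald, arXiv:2004.04287.

[5] S. Frixione, arXiv:1909.03886; V. Bertone, M. Cacciari, S. Frixione, G. Stagnitto, arXiv:1911.12040; A. Arbuzov, U. Voznaya, arXiv:2212.01124.

[6] M. Stahlhofen, arXiv:2508.16964; S. Frixione, K. Schönwald, arXiv:2608.21181.

[7] J. Blümlein, H. Kawamura, hep-ph/0409289; L. Dixon, M. Schreiber, hep-ph/0402221.

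[8] B. Falk, L. Sehgal, Phys. Lett. B 325 (1994) 509; B. Ananthanarayan, S. Rindani, hep-ph/9505239.

[9] P. Hinderer, M. Schlegel, W. Vogelsang, Phys. Rev. D 96 (2017) 014002.

[10] L. Flower, M. Schönherr, arXiv:2603.05585.

[11] S. Jadach, B. Ward, Z. Wąs, Phys. Rev. D 63 (2001) 113009; A. Price, arXiv:2610.28283.

[12] Y. Gong et al., Phys. Rev. D 95 (2017) 093003; Q.-F. Sun et al., Phys. Rev. D 96 (2017) 051301; A. Freitas, Q. Song, arXiv:2209.07612; X. Chen et al., arXiv:2209.14953.

[13] J. Collins, Nucl. Phys. B 394 (1993) 169.

[14] G. Curci, W. Furmanski, R. Petronzio, Nucl. Phys. B 175 (1980) 27; W. Furmanski, R. Petronzio, Phys. Lett. B 97 (1980) 437.

[15] R. Mertig, W. van Neerven, Z. Phys. C 70 (1996) 637; W. Vogelsang, Nucl. Phys. B 475 (1996) 47. For the QED limit see arXiv:2305.14144.

[16] W. Vogelsang, Phys. Rev. D 57 (1998) 1886, hep-ph/9706511. The two-loop kernel was also obtained by A. Hayashigaki, Y. Kanazawa, Y. Koike, hep-ph/9707208, and by S. Kumano, M. Miyama, hep-ph/9706420.

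[17] J. Collins, D. Soper, Phys. Rev. D 16 (1977) 2219.

[18] R. Kleiss, Phys. Lett. B 180 (1986) 400.

[19] G. Altarelli, R. K. Ellis, G. Martinelli, Nucl. Phys. B 157 (1979) 461.
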